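\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\strings}{\{0,1\}^*}
\newcommand{\pre}{{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\co}{{\rm c}}
\newcommand{\REC}{{\rm REC}}
\newcommand{\var}{{\rm var}}

\begin{document}

\begin{center}
{\bf\LARGE Clopen Approximation and Zero-One Laws\\[4pt]
in Resource-Bounded Measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The measurable sets of Lutz's resource-bounded measure are determined.
For every feasible probability measure, a set is shown to be measurable,
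in a complexity class or in the whole Cantor space, exactly when it
differs by a resource-bounded null set from the limit of a feasible,
rapidly converging sequence of clopen sets. The type-2 functionals in
the definition of measurability can therefore be eliminated. This answers
a question of Gu, Lutz, Nandakumar, and Royer.

The resource-bounded zero-one laws of Lutz and Dai are extended from
independent to dependent bits. Dai's strong form, that a tail set of
outer measure less than $1$ has measure $0$, is proven for measures with
square-summable memory, and this threshold is shown to be exact. Lutz's
form is proven for all feasible tail-trivial Markov chains of finite
order, together with ergodic and Hewitt--Savage analogs. Classical tail
triviality does not suffice in general: a polynomial-time measure with
the same classical null sets as the uniform measure can give a tail set
measure $\frac12$ in exponential time.
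\end{abstract}

\section{Introduction}

Resource-bounded measure assigns sizes to subsets of complexity classes.
Its general form is due to Lutz \cite{Lutz}. For a resource bound
$\Delta$ and a probability measure $\nu$, he defined both a global measure
on the Cantor space $\C$ and a local measure in the associated complexity
class $R(\Delta)$. He showed that the measurable sets form an algebra
closed under certain infinite unions, and he proved a zero-one law: if
$\nu$ is a coin-toss measure, every tail set that is measurable in
$R(\Delta)$ has measure $0$ or $1$ there.

Later work has followed two lines. The first concerns the definition of
measurability, which uses type-2 functionals called splitting operators.
Lutz gave evidence that these cannot be avoided: the natural type-1
substitute, a pair of martingale covers for a set and its complement,
does not yield an algebra. Dai \cite{Dai09} developed an alternative
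without functionals. Gu, Lutz, Nandakumar, and Royer \cite{GLNR} observed
that this alternative appears to give only the local theory, and they asked
whether one approach could have both the simplicity of Dai's and the unity
of Lutz's. The second line concerns the zero-one law. Dai \cite{Dai03}
proved that a tail set of outer measure less than $1$ has measure $0$,
with no assumption of measurability. To our knowledge, neither form of
the law has been extended to dependent bits.

We answer the question of \cite{GLNR} without changing the measurable
sets. Theorem~\ref{main} says that Lutz's measurable sets, local or
global, are precisely the limits of rapidly converging
$\Delta$-computable sequences of clopen sets, altered on a set on which
one martingale succeeds. In exponential time, for example, every
measurable set is within $2^{-r}$ of a union of polynomially many (in $r$)
cylinders. It follows that every locally measurable set is the trace of a
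globally measurable one, and that a numerical convergence condition
suffices for Lutz's theorem on infinite unions. Approximation by simple
sets is a familiar way to \emph{define} effective measurability, as in the
work of \v{S}anin and of Ko \cite{Ko}; see the survey \cite{Rute}. Our
contribution is to show that a splitting operator always supplies such an
approximation. We read it off from the operator's oracle queries.

We then extend both zero-one laws. Theorem~\ref{strong} proves Dai's form
under a Hellinger condition that holds for coin-toss measures and for
many measures with unbounded memory. Among strongly positive measures,
it applies whenever the influence of the bits more than $k$ places back is
square-summable in $k$. Theorem~\ref{threshold} shows that no slower
feasible rate suffices, even for Lutz's form. Theorem~\ref{transfer} uses
the clopen approximation to carry classical zero-one laws into complexity
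classes. It covers Markov chains, ergodic measures, and exchangeable sets.
Theorem~\ref{equivalent} shows that such a transfer needs a hypothesis,
even for measures classically equivalent to the uniform one. We do not
obtain a necessary and sufficient condition on an individual measure.

Several ideas in the second half are borrowed. Restarting a cover to
exploit invariance goes back to Ku\v{c}era \cite{Kuc}; see
\cite{BDHMS,TVS} for ergodic and game-theoretic versions. Products of
Hellinger affinities come from Kakutani \cite{Kak}, with effective versions
by Vovk \cite{Vovk} and Kautz \cite{Kautz}. Square-summable variation is
the classical uniqueness condition of Johansson and \"Oberg \cite{JO}.
Bienvenu and Merkle \cite{BM} showed that classically equivalent
computable measures can have different random sequences, and
Theorem~\ref{equivalent} exploits the same phenomenon.

\section{Notation and Functionals}

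We identify languages with infinite binary sequences and write $\C$ for
the set of these. The bits of a string or sequence $A$ are
$A[0],A[1],\ldots$, and $A\pre n$ is its $n$-bit prefix. The empty string
is $\lambda$, the prefix relation is $\sqsubseteq$, and
$\C_w=\{A\mid w\sqsubseteq A\}$ is a \emph{cylinder}. A \emph{clopen} set
is a finite union of cylinders. Symmetric difference is written $\sd$.
A \emph{tail set} is a subset of $\C$ closed under changing finitely many
bits.

Let $G_1,G_2,\ldots$ be the polynomial, quasipolynomial, and higher
classes of growth rates of \cite{Lutz}. Each is closed under composition
and contains only functions that are $o(2^n)$. Throughout, $\Delta$ is one
of the bounds rec (computable), ${\rm p}_i$ ($G_i$ time), or
${\rm p}_i{\rm space}$ ($G_i$ space, counting queries and output), and
${\rm p}={\rm p}_1$. We omit the unrestricted bound, which gives classical
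measure. Natural numbers are input and output in unary.

The class $R(\Delta)$ consists of the $A$ for which $n\mapsto A\pre n$ is
in $\Delta$. It is $\REC$, ${\rm E}_i$, or ${\rm E}_i{\rm SPACE}$,
respectively, where ${\rm E}_1={\rm E}={\rm DTIME}(2^{O(n)})$. It is
closed under replacing a prefix by an arbitrary string.

A \emph{computation} of a real-valued function $f$ is a function
$\widehat f$ such that $\widehat f(t,x)$ is an integer multiple of
$2^{-t}$ within $2^{-t}$ of $f(x)$. We call $f$ \emph{$\Delta$-computable}
if it has a computation in $\Delta$. A family $(f_r)$ is
$\Delta$-computable if $(r,x)\mapsto f_r(x)$ is. A functional is
$\Delta$-computable if an oracle machine obeying the bound $\Delta$, given
any computation of the argument, produces a computation of the value.

As in \cite{GLNR}, the bound may depend on the lengths of the oracle's
answers, which is necessary even for the identity functional. When the
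oracle comes from a $\Delta$-computable family, the entire run, with its
queries answered, can be simulated in $\Delta$. Our extraction of clopen
sets from an operator uses only such oracles, so it also applies to the
oracle-independent bounds of \cite{Lutz}.

\section{Martingales}

A \emph{probability measure} is a function $\nu:\strings\to[0,1]$ with
$\nu(\lambda)=1$ and $\nu(w)=\nu(w0)+\nu(w1)$. We also write $\nu$ for its
extension to Borel sets. The uniform measure is $\mu(w)=2^{-|w|}$.
A string $w$ is \emph{null} if $\nu(w)=0$ and \emph{positive} otherwise.
For positive $u$, let $\nu_u(z)=\nu(uz)/\nu(u)$.

Throughout, $\nu$ is a \emph{$\Delta$-probability measure} in the sense of
\cite{Lutz}. That is, $\nu$ is $\Delta$-computable, and there is a
nondecreasing $l\in\Delta$ with $\nu(w)\ge2^{-l(|w|)}$ for all positive
$w$. Hence in $\Delta$ we can recognize null strings and divide by the
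measures of positive ones.

A \emph{martingale} is a function $d:\strings\to[0,\infty)$ satisfying
\[
d(w)\nu(w)=d(w0)\nu(w0)+d(w1)\nu(w1).
\]
A \emph{supermartingale} satisfies this with $\ge$. Values at null strings
may be changed freely. A \emph{$\Delta$-martingale} is a
$\Delta$-computable martingale, and $\one$ is the constant martingale $1$.

We say that $d$ \emph{covers} $A$ if $d(A\pre n)\ge1$ for some $n$, that
$d$ \emph{holds} $A$ if this is true for all sufficiently large $n$, and
that $d$ \emph{succeeds on} $A$ if $\limsup_n d(A\pre n)=\infty$. The
same words apply to a set when they apply to all its elements. The set
of sequences on which $d$ succeeds is $S^\infty[d]$.

The next two lemmas are variants of standard tools from \cite{Lutz}. We
prove them in the forms we need, allowing for null strings.

\begin{lemma}\label{tools}
\begin{enumerate}
\item There is a $\Delta$-computable functional $(r,d)\mapsto\Lambda_r(d)$
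such that $\Lambda_r(d)$ is a martingale with initial value
$d(\lambda)+2^{-r}$ that holds every sequence covered by $d$.
\item Every $\Delta$-computable supermartingale is bounded above by a
$\Delta$-martingale with the same initial value.
\item Let $(e_r)$ be a $\Delta$-computable family of martingales with
$e_r(\lambda)=O(2^{-r})$. There is a $\Delta$-computable family of
martingales $(f_s)$ such that $f_s(\lambda)=\sum_{r\ge s}e_r(\lambda)$ and
$f_s$ covers whatever is covered by some $e_r$ with $r\ge s$. There is also
a $\Delta$-martingale that succeeds on every sequence covered by infinitely
many $e_r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{tools}]
1. Let $d^\theta$ be $d$ stopped when it first reaches a value at least
$\theta$, and set
\[
\Lambda_r(d)=2^{-r}+2^r\int_{1-2^{-r}}^1d^\theta\,{\rm d}\theta .
\]
This is a martingale with the stated initial value. If $d(v)\ge1$ and
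$v\sqsubseteq w$, then $d^\theta(w)\ge1-2^{-r}$ throughout the range of
integration, so $\Lambda_r(d)(w)\ge1$. Computability follows from the formula
\[
\Lambda_r(d)(w)=2^{-r}+d(\lambda)+
\sum_{j<|w|}\phi_j\cdot\bigl(d(w\pre(j+1))-d(w\pre j)\bigr),
\]
where $\phi_j$ is $2^r(1-\max_{i\le j}d(w\pre i))$ truncated to $[0,1]$.

2. For a supermartingale $d$, let
$\gamma(x)=d(x)-\sum_b\nu_x(b)d(xb)\ge0$ for positive $x$, and
$\gamma(x)=0$ for null $x$. Use
$w\mapsto d(w)+\sum_{j<|w|}\gamma(w\pre j)$.

3. Let $f_s(w)=\sum_{r\ge s}e_r(w)$ for positive $w$, and $f_s(w)=|w|$
for null $w$. For positive $w$ we have
$e_r(w)\le2^{l(|w|)}e_r(\lambda)$, so $l(|w|)+t+O(1)$ terms give precision
$2^{-t}$. For the last assertion, apply this construction with $s=0$ to the
family $(\Lambda_r(e_r))$.
\end{proof}

\begin{lemma}[Conservation]\label{cons}
Let $d$ be a $\Delta$-martingale.
\begin{enumerate}
\item If $u$ is positive and $\epsilon>0$, there is
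$B\in R(\Delta)\cap\C_u$ with all prefixes positive such that
$d(B\pre n)<d(u)+\epsilon$ for all $n\ge|u|$.
\item If $U$ is clopen and $d$ covers $U\cap R(\Delta)$, then
$\nu(U)\le d(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{cons}]
1. We may take $\epsilon$ rational. Start at $u$. From a string of length
$n$, move to a positive child that minimizes an approximation of $d$ with
error at most $\epsilon2^{-n-3}$. Some positive child has value no greater
than its parent's, so the step increases $d$ by at most $\epsilon2^{-n-2}$.
These increases total at most $\epsilon/2$.

2. Write $U$ as a disjoint union of cylinders $\C_u$ with $u$ of one
length. For each positive such $u$ we have $\Lambda_r(d)(u)\ge1$, since
otherwise part 1 gives an element of $U\cap R(\Delta)$ that $\Lambda_r(d)$
does not hold. Averaging gives $\nu(U)\le d(\lambda)+2^{-r}$ for every $r$.
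\end{proof}

We next restrict martingales to clopen sets. A \emph{cut} is a finite
set $L$ of strings such that every sequence has exactly one prefix in $L$.
For a finite set $Q$ of strings, let $L(Q)$ consist of the minimal strings
that are not proper prefixes of elements of $Q$. This is a cut with at most
$1+\sum_{x\in Q}|x|$ elements, and every element of $Q$ is a prefix of one
of them.

Suppose that $U=\bigcup_{v\in L_U}\C_v$, where $L_U$ is a subset of a cut
$L$. Define $d[U](w)=d(w)$ if $w$ extends an element of $L_U$, and
\[
d[U](w)=\frac1{\nu(w)}\sum_{v\in L_U,\ w\sqsubseteq v}d(v)\nu(v)
\]
if $w$ is a positive proper prefix of an element of $L$. In all other cases
let $d[U](w)=0$. Then $d[U]$ is a martingale that holds every element of
$U$ held by $d$, and
\[
d[U](\lambda)=\sum_{v\in L_U}d(v)\nu(v),\qquad
d[U](\lambda)+d[U^\co](\lambda)=d(\lambda).
\]

\begin{definition}
A sequence $(U_r)$ of clopen sets is \emph{$\Delta$-explicit} if the
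applicable condition below holds.
\begin{enumerate}
\item[(a)] If $\Delta$ is rec or ${\rm p}_i$: a function in $\Delta$ maps
$r$ to a list of strings whose cylinders have union $U_r$.
\item[(b)] If $\Delta$ is ${\rm p}_i{\rm space}$: there is $\ell\in\Delta$
such that $U_r$ is a union of cylinders $\C_v$ with $|v|=\ell(r)$, and for
such $v$ the relation $\C_v\subseteq U_r$ is decidable in $\Delta$.
\end{enumerate}
\end{definition}

In case (a) we use the cut $L(Q)$, where $Q$ is the list, and in case (b)
the cut $\{0,1\}^{\ell(r)}$. Sums over the cut can be evaluated in
$\Delta$: in case (a) the cut can be listed, and in case (b) space can be
reused. Thus $(r,d)\mapsto d[U_r]$ is $\Delta$-computable. Explicit
sequences are closed under termwise Boolean operations.

\section{Measurability}

We first recall the definition from \cite{Lutz}, treating the local and
global cases together. In this section $R$ is either $R(\Delta)$ or $\C$.

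\begin{definition}
A \emph{measurement of $X$ on $R$} is a $\Delta$-computable functional
$\Phi$ that assigns to every $r$ and every martingale $d$ two martingales
$\Phi_r^+(d)$ and $\Phi_r^-(d)$ such that
\begin{enumerate}
\item[(i)] $\Phi_r^+(d)$ covers every element of $R\cap X$ covered by $d$;
\item[(ii)] $\Phi_r^-(d)$ covers every element of $R-X$ covered by $d$;
\item[(iii)] $\Phi_r^+(d)(\lambda)+\Phi_r^-(d)(\lambda)\le d(\lambda)+2^{-r}$.
\end{enumerate}
If one exists, $X$ is \emph{measurable on $R$}, with measure
$\nu^R(X)=\lim_r\Phi_r^+(\one)(\lambda)$.
\end{definition}

The limit exists and is independent of $\Phi$
\cite[Lemmas 4.2 and 4.3]{Lutz}. The measurable sets form an algebra on
which $\nu^R$ is finitely additive \cite[Theorems 4.12 and 4.14]{Lutz}.
For $R=R(\Delta)$ one says \emph{measurable in $R(\Delta)$} and writes
$\nu(X\mid R(\Delta))$. For $R=\C$ one says \emph{$\Delta$-measurable}.

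\begin{definition}
A set $Y$ is \emph{$\Delta$-elementary} if $Y=\liminf_rU_r$ for a
$\Delta$-explicit sequence with $\nu(U_r\sd U_{r+1})\le2^{-r}$ for all $r$.
\end{definition}

Such a set is Borel, and
\begin{equation}\label{tail}
Y\sd U_r\subseteq\bigcup_{j\ge r}(U_j\sd U_{j+1}),
\qquad\text{so}\quad \nu(Y\sd U_r)\le2^{1-r}.
\end{equation}

\begin{theorem}[Approximation Theorem]\label{main}
For every $X\subseteq\C$, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] $X$ is measurable on $R$.
\item[(2)] There are a $\Delta$-explicit sequence $(U_r)$ and a
$\Delta$-computable family of martingales $(e_r)$ such that
$e_r(\lambda)\le2^{-r}$ and $e_r$ covers $R\cap(X\sd U_r)$.
\item[(3)] There are a $\Delta$-elementary set $Y$ and a
$\Delta$-martingale $d$ such that $R\cap(X\sd Y)\subseteq S^\infty[d]$.
\end{enumerate}
When they hold, $\nu^R(X)=\lim_r\nu(U_r)=\nu(Y)$. Given (2), one may take
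$Y=\liminf_rU_r$ in (3).
\end{theorem}

The substance is the implication from (1) to (2). We give the operator a
cover of $X$ and ask for the part of that cover outside $X$. It must answer
that this part is negligible. Beyond the strings it queried, we then replace
the cover of $X$ by a cover of $X^\co$ wherever the capital permits. The
operator cannot notice, so the replacement must have covered very little
of $X^\co$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $X^+=R\cap X$ and $X^-=R-X$. Since
$R(\Delta)\subseteq X^+\cup X^-$, Lemma~\ref{cons} shows that a
$\Delta$-martingale covering both sets has initial value at least $1$.

\medskip\noindent
\emph{(1) implies (2).} Let $\Phi$ be a measurement. Given $r$, put
$s=r+5$, $\delta=2^{-s}$, and
\[
p=\Lambda_s(\Phi_s^+(\one)),\qquad q=\Lambda_s(\Phi_s^-(\one)).
\]
These martingales are $\Delta$-computable uniformly in $r$. Moreover,
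$p$ holds $X^+$, $q$ holds $X^-$, and
\begin{equation}\label{pq}
p(\lambda)+q(\lambda)\le1+3\delta .
\end{equation}
The $\Delta$-martingale $\Phi_s^+(p)+q$ covers $X^+\cup X^-$, so
$\Phi_s^+(p)(\lambda)\ge1-q(\lambda)\ge p(\lambda)-3\delta$. Condition
(iii) and the symmetric argument give
\begin{equation}\label{small}
\Phi_s^-(p)(\lambda)\le4\delta,\qquad\Phi_s^+(q)(\lambda)\le4\delta .
\end{equation}

Run the machine for $\Phi$ to approximate each of these two numbers within
$\delta$, answering its queries with fixed uniform $\Delta$-computations
$\widehat p$ and $\widehat q$. Let $Q$ be the set of strings at which either
run queries its oracle. For rec and ${\rm p}_i$, we can list $Q$ in
$\Delta$, and we let $L=L(Q)$. For ${\rm p}_i{\rm space}$, the lengths of
the queries are bounded by some $\ell(r)$ with $\ell\in\Delta$, and we let
$L=\{0,1\}^{\ell(r)}$. In either case every element of $Q$ is a prefix of
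an element of $L$. We claim that
\begin{equation}\label{key}
\sum_{v\in L}\nu(v)\min\{p(v),q(v)\}\le18\delta .
\end{equation}

The proof of the claim concerns one fixed $r$ and needs no uniformity.
Let $L_V=\{v\in L\mid p(v)\ge q(v)\}$ and
$V=\bigcup_{v\in L_V}\C_v$. Define
\[
p'(w)=
\begin{cases}
q(w)+p(v)-q(v)&\text{if $v\sqsubseteq w$ for some $v\in L_V$},\\
p(w)&\text{otherwise}.
\end{cases}
\]
Then $p'$ is nonnegative and agrees with $p$ on all prefixes of elements
of $L$, so it is a martingale. It is $\Delta$-computable, being assembled
from $p$, $q$, and finitely many $\Delta$-computable constants. Since
$p'\ge q$ on extensions of elements of $L_V$, it holds $X^-\cap V$.

Because $p'=p$ on $Q$, there is a computation of $p'$ that agrees with
$\widehat p$ at the strings in $Q$. With this oracle the machine repeats
its first run and returns the same answer. By \eqref{small},
\[
\Phi_s^-(p')(\lambda)\le6\delta .
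\]
Now $\Phi_s^-(p')$ covers $X^-\cap V$, $q[V^\co]$ covers $X^--V$, and
$p$ covers $X^+$. Their sum is a $\Delta$-martingale, so by \eqref{pq},
\[
1\le6\delta+q(\lambda)-q[V](\lambda)+p(\lambda)
\le1+9\delta-q[V](\lambda).
\]
Thus $q[V](\lambda)\le9\delta$. The same argument applies with $p,q$ and
the two signs exchanged. It uses the second run and the set $L-L_V$, on
which $q>p$, and it gives $p[V^\co](\lambda)\le9\delta$. Adding the two
bounds proves \eqref{key}.

Let $U_r$ be the union of those $\C_v$, $v\in L$, for which
$\widehat p(s,v)\ge\widehat q(s,v)$, and let
\[
e_r=q[U_r]+p[U_r^\co].
\]
The sequence $(U_r)$ is $\Delta$-explicit, and $(e_r)$ is
$\Delta$-computable. The martingale $e_r$ covers $X^-\cap U_r$ and
$X^+-U_r$. For $v\in L$ we have $e_r(v)\le\min\{p(v),q(v)\}+2\delta$, so
\eqref{key} gives $e_r(\lambda)\le20\delta<2^{-r}$.

\medskip\noindent
\emph{(2) implies (1).} With $j=r+2$, set
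\[
\Phi_r^+(d)=\Lambda_j(d)[U_j]+e_j,\qquad
\Phi_r^-(d)=\Lambda_j(d)[U_j^\co]+e_j .
\]
This functional is $\Delta$-computable, and the two initial values total
at most $d(\lambda)+3\cdot2^{-j}$. An element of $X^+$ covered by $d$ is
covered by $\Lambda_j(d)[U_j]$ if it lies in $U_j$, and by $e_j$ otherwise.
The case of $X^-$ is symmetric. Since $\Lambda_j(\one)$ is the constant
$1+2^{-j}$, we also obtain $\nu^R(X)=\lim_r\nu(U_r)$.

\medskip\noindent
\emph{(2) implies (3).} The martingale $e_r+e_{r+1}$ covers
$R(\Delta)\cap(U_r\sd U_{r+1})$. By Lemma~\ref{cons},
$\nu(U_r\sd U_{r+1})\le2^{1-r}$, so the sequence $(U_{r+1})$ shows that
$Y=\liminf_rU_r$ is $\Delta$-elementary. Every element of
$R\cap(X\sd Y)$ lies in infinitely many of the sets $X\sd U_r$.
Part 3 of Lemma~\ref{tools} supplies $d$.

\medskip\noindent
\emph{(3) implies (2).} Let $(U_r)$ witness that $Y$ is
$\Delta$-elementary. Apply part 3 of Lemma~\ref{tools} to the martingales
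$\one[U_j\sd U_{j+1}]$. By \eqref{tail}, this gives martingales $f_r$
covering $Y\sd U_r$ with $f_r(\lambda)\le2^{1-r}$. Fix an integer
$K>d(\lambda)$. Then $f_r+2^{-r}d/K$ covers $R\cap(X\sd U_r)$ and has
initial value at most $3\cdot2^{-r}$. Shifting the index by $2$ gives (2).
Finally, $\lim_r\nu(U_r)=\nu(Y)$ by \eqref{tail}.
\end{proof}

Condition (3) involves only type-1 objects, and the local and global
theories differ only in where its exceptional set is required to be small.
This answers the question of \cite{GLNR}. In fact the local theory is the
restriction of the global one.

\begin{corollary}\label{trace}
A set $X$ is measurable in $R(\Delta)$ if and only if there is a
$\Delta$-measurable $X'$ with $X'\cap R(\Delta)=X\cap R(\Delta)$. The two
sets then have the same measure.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{trace}]
A measurement of $X'$ on $\C$ is a measurement of $X$ on $R(\Delta)$.
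Conversely, take $Y$ and $d$ from (3), and let
$X'=(X\cap R(\Delta))\cup(Y-R(\Delta))$. Then
$X'\sd Y\subseteq S^\infty[d]$, so (3) holds for $X'$ on $\C$.
\end{proof}

The closure theorem \cite[Theorem 4.20]{Lutz} requires measurements of the
partial unions that are monotone and converge effectively at every
martingale and every string. Convergence of the measures alone is enough.

\begin{corollary}\label{unions}
Suppose that one $\Delta$-computable functional, with parameter $k$, gives
a measurement of each $X_k$ on $R$. Let
$\zeta=\lim_n\nu^R(\bigcup_{k<n}X_k)$. If some $m\in\Delta$ satisfies
$\nu^R(\bigcup_{k<m(r)}X_k)\ge\zeta-2^{-r}$ for all $r$, then
$\bigcup_kX_k$ is measurable on $R$, with measure $\zeta$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{unions}]
We may assume that $m$ is strictly increasing. The construction of (2)
from (1) is uniform in $k$, and yields $U_{k,r}$ and $e_{k,r}$. Put
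\[
Z_r=\bigcup_{k<m(r)}X_k,\qquad
W_r=\bigcup_{k<m(r)}U_{k,k+r},\qquad
E_r=\sum_{k<m(r)}e_{k,k+r}.
\]
Then $(W_r)$ is $\Delta$-explicit, $E_r(\lambda)\le2^{1-r}$, and $E_r$
covers $R\cap(Z_r\sd W_r)$. If $\Psi$ measures the complement of
$Z_r\sd W_r$, then $E_r+\Psi_t^+(\one)$ covers $R(\Delta)$ for every $t$.
Lemma~\ref{cons} therefore gives $\nu^R(Z_r\sd W_r)\le2^{1-r}$.

By Theorem~\ref{main}, $\nu^R$ and $\nu$ agree on clopen sets. Finite
additivity now yields $\nu(W_r\sd W_{r+1})\le2^{2-r}$ and
$\nu(W_r)\to\zeta$. Hence $Y=\liminf_rW_r$ is $\Delta$-elementary, with
$\nu(Y)=\zeta$. Every element of $R\cap(Y\sd\bigcup_kX_k)$ is covered by
infinitely many $E_r$, so Lemma~\ref{tools} gives condition (3).
\end{proof}

Theorem~\ref{main} also gives unconditional proofs of nonmeasurability
for very simple sets.

\begin{example}
Let $\nu=\mu$, and let $P$ be the union of the cylinders $\C_{0^n1x}$ with
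$|x|=n\ge1$ and $x$ of odd parity. Keeping only $n\le r$ shows that $P$ is
pspace-measurable. However, $P$ is not measurable in any ${\rm E}_i$.

Suppose that (2) holds for $\Delta={\rm p}_i$, and let $r=n+4$ with $n$
large. The list for $U_r$ has at most $2^{n-2}$ entries. Hence at least
$2^{n-2}$ of the strings $0^n1y$ with $|y|=n-1$ are not proper prefixes of
any entry. Each of their cylinders is contained in $U_r$ or disjoint from
it, so one of its two halves lies in $P\sd U_r$. These halves form a clopen
set of measure at least $2^{-n-3}>2^{-r}$, contradicting Lemma~\ref{cons}.
\end{example}

\section{Zero-One Laws}

We begin with the strong form of the law. The \emph{outer measure}
$\nu^\circ(X\mid R(\Delta))$ is the infimum of $d(\lambda)$ over all
$\Delta$-martingales covering $X\cap R(\Delta)$. For positive $u$ and $v$,
the \emph{Hellinger affinity} of the next bit is
\[
\alpha(u,v)=\sum_{b\in\{0,1\}}\sqrt{\nu_u(b)\nu_v(b)}\ \in[0,1].
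\]

\begin{definition}
The measure $\nu$ has \emph{short memory} if there is $c>0$ such that,
whenever $|u|=|v|$ and both $uz$ and $vz$ are positive,
\[
\prod_{j=0}^{|z|}\alpha\bigl(u(z\pre j),v(z\pre j)\bigr)\ge c .
\]
\end{definition}

For a coin-toss measure every factor is $1$. The next theorem therefore
contains the laws of Lutz and Dai for coin-toss $\Delta$-probability
measures.

\begin{theorem}[Strong Zero-One Law]\label{strong}
Let $\nu$ have short memory, and let $X$ be a tail set. If a
$\Delta$-martingale with initial value less than $1$ covers $X$, then some
$\Delta$-martingale succeeds on $X$. Consequently,
\[
\nu^\circ(X\mid R(\Delta))<1\quad\Longrightarrow\quad\nu(X\mid R(\Delta))=0,
\]
and every tail set measurable in $R(\Delta)$ has measure $0$ or $1$ there.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{strong}]
We may take the constant $c$ to be rational and at most $\frac12$. Let $d$
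be the given martingale. By Lemma~\ref{tools}, we may assume that $d$ holds
$X$ and still has $d(\lambda)<1$.

We first find a path along which the capital is very small. Let $a<1$ be
the infimum of $d$ over positive strings. Choose a rational $a'\in[0,a]$
and a positive $u_0$ with $d(u_0)-a'<(1-a)c^2/16$. Replace $d$ by
$(d-a')/(1-a')$ on positive strings and by $1$ on null strings. The new
$\Delta$-martingale $d$ still holds $X$, and $d(u_0)<c^2/16$. Put
$n_0=|u_0|$. Lemma~\ref{cons} gives $B\in R(\Delta)$, with all prefixes
positive, such that
\[
d(B\pre n)\le c^2/8\qquad(n\ge n_0).
\]

Next we define a bet that starts at an arbitrary positive $w$ with
$|w|\ge n_0$. Let $u=B\pre|w|$. For $z$ such that $wz$ is positive, put
\[
T(z)=\frac{\nu_u(z)}{\nu_w(z)},\qquad
M(z)=\frac{\sqrt{T(z)}}{\prod_{j<|z|}\alpha(u(z\pre j),w(z\pre j))},
\]
with $M(z)=0$ if $uz$ is null. With respect to $\nu_w$, both $T(z)$ and
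$d(uz)T(z)$ are supermartingales. (Equality can fail because $uzb$ may be
positive when $wzb$ is null.) The function $M$ is a martingale with respect
to $\nu_w$, because for positive $uz$ and $wz$,
\[
\sum_b\sqrt{\nu_w(zb)\nu_u(zb)}=\sqrt{\nu_w(z)\nu_u(z)}\;\alpha(uz,wz).
\]
Short memory gives $M\le\sqrt T/c$. Define
\[
F_w(z)=1-2c^2M(z)+\bigl(c^2+2d(uz)\bigr)T(z).
\]
This satisfies the supermartingale inequality for $\nu_w$, and
\[
F_w(z)\ge\bigl(1-c\sqrt{T(z)}\bigr)^2+2d(uz)T(z)\ge0 .
\]
Its initial value is $1-c^2+2d(u)$, so
\begin{equation}\label{start}
\tfrac34\le F_w(\lambda)\le1-\tfrac34c^2 .
\end{equation}
On the other hand, if $d(uz)\ge1$, then
\begin{equation}\label{finish}
F_w(z)\ge1-2c\sqrt{T(z)}+2T(z)\ge1-\tfrac12c^2 .
\end{equation}
If $wZ\in X$ has only positive prefixes, then $uZ\in X$ because $X$ is a
tail set. Since $d$ holds $uZ$, \eqref{finish} is true for all
sufficiently long $z\sqsubseteq Z$.

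We now chain these bets. The value $F_w(z)$ is $\Delta$-computable
uniformly in $w$ and $z$, since $B\in R(\Delta)$ and every denominator is at
least $c$ or at least $2^{-l(|wz|)}$. Fix a $\Delta$-computable rational
approximation $\widehat F_w(z)$ with error at most $c^2/16$. Let $D(x)=|x|$
for null $x$, and $D(x)=1$ for positive $x$ with $|x|\le n_0$. A
\emph{phase} begins at each positive string of length $n_0$. In a phase that
begins at $w$, set
\[
D(wz)=D(w)\,F_w(z)/F_w(\lambda)
\]
for positive $wz$, up to and including the first $z$ with
$\widehat F_w(z)\ge1-\frac58c^2$. A new phase begins at that $wz$. By
\eqref{start}, no phase is empty.

The function $D$ is a supermartingale. For positive $x$, the value $D(x)$
is a product of at most $|x|$ uniformly $\Delta$-computable factors, each at
most $2^{g(|x|)}$ for a fixed $g\in\Delta$. Hence $D$ is
$\Delta$-computable. Each completed phase multiplies $D$ by at least
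\[
\frac{1-\frac{11}{16}c^2}{1-\frac34c^2}>1 .
\]
Along an element of $X$ with only positive prefixes, every phase is
completed, by \eqref{finish}. Along a sequence with a null prefix, $D$ is
unbounded by definition. Part 2 of Lemma~\ref{tools} now gives a
$\Delta$-martingale that succeeds on $X$.

For the displayed consequence, apply this to the tail set
$X\cap R(\Delta)$ and use Theorem~\ref{main} with $Y=\emptyset$. Finally,
if $X$ has measure less than $1$ in $R(\Delta)$, then $\Phi_r^+(\one)$, for
large $r$, shows that its outer measure is less than $1$.
\end{proof}

To show that the hypothesis is sharp, we consider measures in which the
first bit biases the later ones. Given a p-computable
$\eta:\strings\to[0,\frac12]$, let $\nu=\nu^\eta$ make the first bit fair
and satisfy
\[
\nu_w(1)=\tfrac12\bigl(1+\eta(w)(2w[0]-1)\bigr)\qquad(w\ne\lambda).
\]
This is a p-probability measure, and hence a $\Delta$-probability measure
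for every $\Delta$.

\begin{lemma}\label{leak}
Suppose that
\begin{enumerate}
\item[(i)] if $A$ and $B$ differ in finitely many bits, then
$\eta(A\pre k)=\eta(B\pre k)$ for all sufficiently large $k$;
\item[(ii)] $\sum_k\eta(A\pre k)^2=\infty$ for every $A\in\REC$.
\end{enumerate}
Then there is a tail set $X$ with $\nu^\eta(X\mid R(\Delta))=\frac12$ for
every $\Delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{leak}]
For $A\in\C$, write $a_k=2A[k]-1$ and $\eta_k=\eta(A\pre k)$. Let
\[
H_n(A)=\prod_{k=1}^{n-1}\frac{1+\eta_ka_k}{1-\eta_ka_k},
\qquad X=\{A\mid H_n(A)\to\infty\}.
\]
By (i), $X$ is a tail set. The function $d(w)=\mu(w)/\nu^\eta(w)$ is a
p-martingale for $\nu^\eta$, and
\[
d(A\pre n)^2=\prod_{k=1}^{n-1}(1+\eta_ka_ka_0)^{-2}
=H_n(A)^{-a_0}\prod_{k=1}^{n-1}(1-\eta_k^2)^{-1}.
\]
Let $A\in\REC\cap(X\sd\C_1)$. Either $a_0=1$ and $H_n(A)$ is bounded along
a subsequence, or $a_0=-1$ and $H_n(A)\to\infty$. In both cases
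$H_n(A)^{-a_0}$ is bounded away from $0$ along a subsequence. The last
product tends to infinity by (ii), so $d$ succeeds on $A$. Apply
Theorem~\ref{main} with $Y=\C_1$.
\end{proof}

Call $\nu$ \emph{strongly positive} if there is $\delta>0$ such that every
$w$ is positive and $\nu_w(b)\ge\delta$ for both bits $b$. For such a
measure, let
\[
\var_k(\nu)=\sup\bigl\{\,|\nu_{uz}(1)-\nu_{vz}(1)|\ :\ |u|=|v|,\ |z|=k\,\bigr\}.
\]

\begin{theorem}\label{threshold}
\begin{enumerate}
\item If $\nu$ is strongly positive and $\sum_k\var_k(\nu)^2<\infty$, then
the conclusions of Theorem~\ref{strong} hold for $\nu$.
\item Let $(\epsilon_k)$ be a nonincreasing p-computable sequence in
$[0,\frac12]$ with $\sum_k\epsilon_k^2=\infty$. There is a strongly positive
p-probability measure $\nu$, with $\var_k(\nu)\le\epsilon_k$ for all $k$,
for which some tail set has measure $\frac12$ in every $R(\Delta)$.
\end{enumerate}
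\end{theorem}

\begin{proof}[Proof of Theorem~\ref{threshold}]
1. If $|u|=|v|$ and $|z|=k$, then $\alpha(uz,vz)\ge2\delta$ and
\[
1-\alpha(uz,vz)=\frac12\sum_b\Bigl(\sqrt{\nu_{uz}(b)}-\sqrt{\nu_{vz}(b)}\Bigr)^2
\le\frac{\var_k(\nu)^2}{4\delta}.
\]
Thus $\nu$ has short memory, with
$c=\prod_k\max\{2\delta,\,1-\var_k(\nu)^2/(4\delta)\}>0$.

2. Apply Lemma~\ref{leak} with $\eta(w)=\epsilon_{|w|}$. Since
$(\epsilon_k)$ is nonincreasing, $\var_k(\nu^\eta)\le\epsilon_k$.
\end{proof}

For instance, part 1 applies to the measure
\[
\nu_w(1)=\frac12+\frac14\sum_{j=1}^{|w|}\frac{2w[|w|-j]-1}{j^2},
\]
in which every bit depends on the whole past and $\var_k(\nu)=O(1/k)$.

For measurable sets, the Approximation Theorem gives a different
extension, which needs no uniform bound on the memory.

\begin{definition}
A pair $(u,v)$ of strings, not necessarily of equal length, is a
\emph{dominated substitution} if there is a constant $K$ with
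$\nu(uz)\le K\nu(vz)$ for all $z\in\strings$. A set $X$ is \emph{closed}
under $(u,v)$ if $uZ\in X$ implies $vZ\in X$ for all $Z\in\C$. A Borel set
$Y$ is \emph{almost closed} under $(u,v)$ if
$\nu\{uZ\in Y\mid vZ\notin Y\}=0$.
\end{definition}

\begin{theorem}[Transfer Theorem]\label{transfer}
If $X$ is measurable in $R(\Delta)$, there is a Borel set $Y$ with
$\nu(Y)=\nu(X\mid R(\Delta))$ that is almost closed under every dominated
substitution under which $X$ is closed.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Take $(U_r)$ and $(e_r)$ from Theorem~\ref{main}, and let
$Y=\liminf_rU_r$. Then $Y$ has the required measure, and
$\nu(Y\sd U_r)\to0$. Let $X$ be closed under a dominated substitution
$(u,v)$ with integer constant $K$. We may assume that $u$ is positive.

Fix $r$. Define $e'=1$ on null strings, and for positive $uz$ let
\[
e'(uz)=K\,e_r(vz)\,\nu(vz)/\nu(uz).
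\]
Let $e'(w)=e'(u)\nu(u)/\nu(w)$ for proper prefixes $w$ of $u$, and let
$e'=0$ on the remaining positive strings. This is a $\Delta$-computable
supermartingale with $e'(\lambda)=Ke_r(v)\nu(v)\le K2^{-r}$. By domination,
it covers $uZ$ whenever $e_r(vz)\ge1$ for some $z\sqsubseteq Z$. Since $e_r$
might reach $1$ only at a proper prefix of $v$, we carry out the construction
with $\Lambda_r(e_r)$ in place of $e_r$. Then $e'(\lambda)\le2K2^{-r}$, and
$e'$ covers $uZ$ whenever $e_r$ covers $vZ$.

Consider the clopen set $W=\{uZ\in U_r\mid vZ\notin U_r\}$, and let
$uZ\in W\cap R(\Delta)$. If $uZ\notin X$, then $e_r$ covers $uZ$. If
$uZ\in X$, then $vZ\in R(\Delta)\cap(X-U_r)$, so $e'$ covers $uZ$.
Lemmas~\ref{tools} and~\ref{cons} give $\nu(W)\le(2K+1)2^{-r}$.

Domination extends from cylinders to Borel sets $H$, in the form
$\nu\{uZ\mid vZ\in H\}\le K\nu(H)$. Therefore
\[
\nu\{uZ\in Y\mid vZ\notin Y\}\le(2K+1)2^{-r}+(K+1)\,\nu(Y\sd U_r),
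\]
and the right-hand side tends to $0$.
\end{proof}

Call $\nu$ \emph{tail trivial} if every Borel tail set has classical
measure $0$ or $1$. Let $S$ be the set of sequences whose prefixes are all
positive, so that $\nu(S)=1$. Call $\nu$ \emph{tame} if any $A,B\in S$ that
differ in finitely many bits can be written as $A=uZ$ and $B=vZ$, with
$|u|=|v|$ and $(u,v)$ dominated.

Every Markov chain of finite order $k$ is tame, even if its transition
probabilities vary with time or vanish. Indeed, we can choose $u$ and $v$
to end in the same $k$ bits, and then $\nu_u=\nu_v$.

\begin{corollary}\label{laws}
Let $X$ be measurable in $R(\Delta)$. In each of the following cases,
$\nu(X\mid R(\Delta))$ is $0$ or $1$.
\begin{enumerate}
\item $\nu$ is tame and tail trivial, and $X$ is a tail set.
\item $\nu$ is stationary and ergodic for the shift, and $X$ is closed
under deleting the first bit.
\item The bits are independent and identically distributed, and $X$ is
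invariant under permutations of finitely many positions.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{laws}]
Take $Y$ from Theorem~\ref{transfer}. We show that $\nu(Y)\in\{0,1\}$.

1. Remove from $Y\cap S$ the exceptional null sets of the countably many
dominated substitutions with $|u|=|v|$, and call the result $Y_0$. Its
closure $Y^*$ under finite changes is a Borel tail set. By tameness,
$Y^*\cap S\subseteq Y$. Since $Y_0\subseteq Y^*$, we have
$\nu(Y^*)=\nu(Y)$.

2. Stationarity gives $\nu(bz)\le\nu(z)$, so $(0,\lambda)$ and
$(1,\lambda)$ are dominated. Writing $\sigma$ for the shift, we obtain
$Y\subseteq\sigma^{-1}Y$ up to a null set. These sets have equal measure,
so $Y$ is invariant up to a null set, and ergodicity applies.

3. If $v$ is a rearrangement of $u$, then $\nu(uz)=\nu(vz)$. Hence the
closure of $Y$ under finite permutations differs from $Y$ by a null set.
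The Hewitt--Savage law \cite{HS} says that, for independent and identically
distributed bits, such an invariant Borel set has measure $0$ or $1$.
\end{proof}

Our last result shows that tameness cannot be deleted from case 1. The
example is tail trivial because it has the same null sets as $\mu$.

\begin{theorem}\label{equivalent}
There is a strongly positive p-probability measure $\nu$, with the same
classical null sets as $\mu$, for which some tail set has measure
$\frac12$ in every $R(\Delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{equivalent}]
Fix a standard enumeration $(M_e)$ of Turing machines, in which every
computable function has infinitely many indices. Let $A^{(e)}$ be the
block of $A$ in positions $e^2,\ldots,(e+1)^2-1$. Call a position $k$
\emph{special for $A$} if $k=(e+t+1)^2+e$ and $M_e$, on input $e$, halts
in exactly $t$ steps with output $A^{(e)}$. The number $k$ determines $e$
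and $t$, and $k\ge(e+1)^2$. The condition can therefore be decided from
$A\pre k$ in polynomial time. Each $e$ contributes at most one special
position. Let $\eta(A\pre k)=\frac12$ if $k$ is special for $A$, let
$\eta(A\pre k)=0$ otherwise, and put $\nu=\nu^\eta$.

A finite change in $A$ affects finitely many blocks, and hence finitely
many special positions. If $A\in\REC$, then $e\mapsto A^{(e)}$ is
computable, and each of its infinitely many indices contributes a special
position. Thus Lemma~\ref{leak} applies and gives the tail set.

It remains to compare the null sets. Under either $\nu$ or $\mu$, every
conditional bit probability is at most $\frac34$. The probability that $e$
contributes a special position is therefore at most $(3/4)^{2e+1}$. Let
$N_j$ be the set of sequences with at most $j$ special positions. By the
Borel--Cantelli lemma, $\bigcup_jN_j$ has measure $1$ under both measures.
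Every prefix $w$ of an element of $N_j$ satisfies
\[
2^{-j}\mu(w)\le\nu(w)\le2^j\mu(w).
\]
Covering by such prefixes shows that a subset of $N_j$ is null for $\nu$
exactly when it is null for $\mu$. The same is then true of every subset
of $\C$.
\end{proof}

\end{document}
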